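\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}
\numberwithin{equation}{section}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\codim}{codim}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{notation}[equation]{Notation}
\newtheorem{remark}[equation]{Remark}
\newcommand{\M}{\mathcal M}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\Hb}{\overline{\mathcal H}}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\ctop}{c_{\mathrm{top}}}

\begin{document}
\title{The Chen--Ruan product on $\M_{g,n}$ and $\Mb_{g,n}$ in every genus}
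\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14H10, 14N35, 55N32; Secondary 14D23, 14H37}

\begin{abstract}
We determine the Chen--Ruan product on the moduli stacks of smooth and of stable pointed curves of every genus, in terms of ordinary pull--backs and push--forwards between moduli of covers. For stable curves we factor the excess intersection class over a graph and compute the factors, which fall into a spherical, a Euclidean and a hyperbolic type. For smooth curves we prove that the class is always $0$ or $1$. Moreover, in twisted sectors of dimension at least $22$, a product of two twisted classes receives contributions only from dihedral groups and from $A_4$. We also show that no orbifold tautological ring has Poincar\'e duality when $g\geq2$ and $n\geq21$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

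The Chen--Ruan cohomology of a smooth Deligne--Mumford stack \cite{CR} and its algebraic version, the stringy Chow ring \cite{AGV}, form the degree zero part of orbifold quantum cohomology. For the moduli stack of curves, the underlying vector space is the cohomology of the stack of pairs $(C,\sigma)$ with $\sigma\in\Aut(C)$. The components with $\sigma\neq1$ are the \emph{twisted sectors}. The product is a correspondence through the stack of triples $(C,\sigma_1,\sigma_2)$, whose components are the \emph{double twisted sectors}. It is weighted by the top Chern class of an \emph{excess intersection bundle} $E$. This class is what the product adds to ordinary intersection theory.

Pagani computed the ring in genus $1$, assuming the ordinary cohomology \cite{P1}, and proposed an orbifold tautological ring, which has Poincar\'e duality. Genus $2$ was studied by Spencer \cite{Sp} and Pagani \cite{P2}, and smooth hyperelliptic curves in \cite{P3}. For arbitrary $g$ the results we know of are additive: the twisted sectors of $\M_{g,n}$ and their ages \cite{P2,PT,P4}. In genus $1$ and $2$ the class $\ctop(E)$ is found by going through the list of automorphism groups. The lack of such a list is identified in \cite[Introduction]{P2} as the obstacle in higher genus, where every finite group occurs.

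Here we compute $\ctop(E)$ for all $g$ and $n$ without a list. For smooth curves, most groups turn out to play no role.

\begin{theorem}[Theorems \ref{zeroone}, \ref{involutions} and \ref{pointed}]\label{first}
Let $2g-2+n>0$.
\begin{enumerate}
\item On every double twisted sector of $\M_{g,n}$, either $E=0$ or $\ctop(E)=0$ in the rational Chow ring.
\item Let $Y_1,Y_2,Y_3$ be twisted sectors of $\M_{g,n}$, of automorphisms of orders $N_1\leq N_2$ and $N_3$, with $\dim Y_3\geq22$. Let $u_i\in H^*(Y_i)$ be homogeneous, for $i=1,2$. The component of $u_1*u_2$ in $H^*(Y_3)$ vanishes unless $N_1=N_2=2$, or $u_1,u_2$ have degree zero and
\[(N_1,N_2,N_3)\in\{(2,3,2),\ (2,3,3),\ (2,4,2)\}.\]
\item If $n\geq1$ and $g\geq4$, all products of twisted classes are given by the closed formula \eqref{closed}.
\end{enumerate}
\end{theorem}

For stable curves the class can be non-trivial. Let $G=\langle\sigma_1,\sigma_2\rangle$, and let $D\to\PP^1$ be the $G$-cover with monodromies $\sigma_1,\sigma_2,(\sigma_1\sigma_2)^{-1}$. For a component $C_v$ of the general curve of a double twisted sector, let $h_v$ be the genus of the quotient of $C_v$ by its stabilizer. Let $I_v\subset G$ be the subgroup acting trivially on $C_v$, and let $\gamma_v$ be the genus of $D/I_v$.

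\begin{theorem}[Proposition \ref{structure}, Theorems \ref{grr} and \ref{trichotomy}]\label{second}
The coarse space of each sector, simple or double, of $\Mb_{g,n}$ is a finite quotient of a product of spaces of admissible covers. On this product, $\ctop(E)$ has one factor for each orbit of nodes and one for each orbit of components. The former is a power of a linear form in $\psi$ classes. The latter is given by a closed formula in $\kappa$, $\psi$ and boundary classes. It equals $1$ if $\gamma_v=0$. It vanishes if $\gamma_v\geq2$ and $h_v\geq2$, and also if $\gamma_v\geq3$ and $h_v\geq1$.
\end{theorem}

The two theorems have a common source. The Chern classes of $E$ come from the quotient curves, while its rank grows like the genus of $D$ times the number of moduli of these curves. On the open moduli space this rank exceeds the top degree of the tautological ring, unless $D$ or the quotient curve is rational. When $D$ is rational, $G$ is a finite subgroup of $SO(3)$, and Harer's bound on cohomological dimension then eliminates most of these.

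Our last result shows that the duality observed in \cite{P1} does not extend, whichever twisted classes one decides to call tautological.

\begin{theorem}[Theorem \ref{duality}]\label{third}
Let $g=2$ and $n\geq20$, or $g\geq3$ and $n\geq21$. No subring of $H^*_{CR}(\Mb_{g,n})$ generated by the tautological ring and a set of twisted classes has Poincar\'e duality.
\end{theorem}

As in \cite{P1}, we take ordinary cohomology as given. We do not compute the cohomology of the spaces of covers, nor the ordinary maps between them. We do not claim that the constant $22$ is optimal, or that the three sporadic triples give non-zero products. Pairs of involutions do (Proposition \ref{nonzero}).

Several of our tools have precedents. The description of the sectors rests on the equivariant deformation theory of \cite{Ek}; the cyclic case is treated in \cite{Ca,Li}. The Riemann--Roch computation follows the method of Mumford \cite{Mu}, Chiodo \cite{Ch} and Tseng \cite{Ts}. Related intersection theory on admissible covers is in \cite{JK,SvZ,Lian}. The numbers $\gamma_v$ are analogous to the graph defect of Lehn and Sorger for symmetric products \cite{LS,FG}. Theorem \ref{third} starts from the failure of duality in genus $2$ \cite{PeT,Pe2}, which Canning propagated by gluing for the ordinary tautological ring \cite{Can}.

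\subsection{Description of the sections}
Section 2 fixes the notation and states the results that we quote. Section 3 describes the sectors. In Section 4 we decompose the tangent bundle along them, which gives the ages. Section 5 computes the excess intersection classes and completes the proof of Theorem \ref{second}. Section 6 studies push--forwards and completes the proof of Theorem \ref{first}. Section 7 proves Theorem \ref{third}.

\section{Foundation}

\subsection{General notation}
We work over $\mathbb C$. Cohomology and Chow rings have rational coefficients. Let $X$ be $\M_{g,n}$ or $\Mb_{g,n}$, with tangent bundle $T$. For a finite group $G$, let $X^G$ be the stack of curves in $X$ with a faithful action of $G$ fixing the markings. The forgetful map $f\colon X^G\to X$ is finite and unramified. Since the action of $G$ on a deformation space can be linearized, $X^G$ is smooth with tangent bundle $(f^*T)^G$. For a representation $W$ of $G$ we consider the vector bundle
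\[T(W):=(W\otimes f^*T)^G\]
on $X^G$. The inertia stack is $I(X)=\coprod_N X^{\mathbb Z/N}$, and $H^*_{CR}(X)=H^*(I(X))$. We denote by $\iota$ the involution $(C,\sigma)\mapsto(C,\sigma^{-1})$. The degree of a class on a sector always means its unshifted degree.

We use the Arbarello--Cornalba $\kappa$ classes, so that $\kappa_0=2h-2+b$ on $\Mb_{h,b}$. We write $RH^*$ for the tautological ring in cohomology.

\subsection{Some cohomological results}

\begin{theorem}[{\cite{Lo,Io}, \cite[Theorem $\star$]{GV}}]\label{star}
A homogeneous polynomial of degree at least $\max(h,1)$ in the $\kappa$ and $\psi$ classes vanishes in $A^*(\M_{h,b})$.
\end{theorem}

\begin{theorem}[\cite{Ha}]\label{harer}
A finite \'etale cover of $\M_{h,b}$ has no rational cohomology in degree greater than $3h-3+b+\max(h-1,0)$.
\end{theorem}

\begin{theorem}[\cite{Ke,Pe1,Pe2}]\label{lowgenus}
All the cohomology of $\Mb_{0,n}$ is tautological, and so is that of $\Mb_{1,n}$ for $n\leq10$. The even cohomology of $\Mb_{1,n}$ is tautological for all $n$, and that of $\Mb_{2,n}$ for $n<20$. For $n\geq20$ the intersection pairing on $RH^*(\Mb_{2,n})$ is degenerate.
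\end{theorem}

\section{The Chen--Ruan cohomology as a vector space}

Let $Z$ be a connected component of $\Mb_{g,n}^G$. We allow any finite group $G$, in order to treat simple and double sectors together.

The smoothing line $L_e$ of a node $e$ is the tensor product of the tangent lines to its branches. The stabilizer $G_e$ acts on it by a character $\chi_e$. We call the node \emph{rigid} if $\chi_e\neq1$. Choose coordinates on the deformation space in which $G$ acts linearly and the boundary divisors are coordinate hyperplanes. They show that the rigid nodes persist in all equivariant deformations, and that the others can be smoothed simultaneously (cf. \cite[Section 2]{Ek}). Hence the curves with only rigid nodes form a dense open substack $Z^\circ\subset Z$.

\begin{construction}\label{constr}
Choose $C\in Z^\circ$, with dual graph $\Gamma$. For a vertex $v$, let $C_v$ be the corresponding component of the normalization. Let $G_v$ be its stabilizer, $I_v\subset G_v$ the subgroup acting trivially on it, and $K_v=G_v/I_v$. The markings and the branches of nodes on $C_v$, and also their images in $B_v=C_v/K_v$, are called \emph{special}. The \emph{distinguished} points of $B_v$ are the special points and the branch points of $C_v\to B_v$. Let $h_v$ be the genus of $B_v$ and $b_v$ the number of distinguished points.

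Number these points and choose a point of $C_v$ over each. We obtain a point of the stack of pointed admissible $K_v$-covers \cite{ACV,JKK}. Let $\Hb_v$ be its connected component. It is smooth and proper of dimension $3h_v-3+b_v$. Its open part $\mathcal H_v$ of smooth covers is, up to a finite gerbe, a finite \'etale cover of $\M_{h_v,b_v}$. Set
\[\widetilde Z=\prod_v\Hb_v,\]
with one factor for each orbit of vertices. Given a family in $\widetilde Z$, forget the non-special points on each covering curve, stabilize, induce from $G_v$ to $G$, and glue according to $\Gamma$. The gluing makes sense because the chosen points trivialize the $G_v$-set of special points. This defines a morphism $q\colon\widetilde Z\to Z$.
\end{construction}

From now on, sums and products over $v$ and $e$ run over representatives of the orbits of vertices and edges of $\Gamma$.

\begin{lemma}\label{bridges}
The components of a cover in $\Hb_v$ contracted by the stabilization are disjoint rational curves, each with two nodes and no special point. Such a \emph{bridge} lies over a tail of the base which carries exactly two distinguished points, and its two nodes are exchanged by $K_v$.
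\end{lemma}
\begin{proof}
An unstable component is a $\PP^1$ with at most two nodes or special points, and its stabilizer acts faithfully on it. If the stabilizer fixes each of these points, it is cyclic. The quotient then has at most two nodes or distinguished points, against the stability of the base. So there are two such points, they are exchanged, and the stabilizer is dihedral (possibly of order $2$). Both points are nodes, and the quotient is a tail with two branch points of order $2$. If two such components met, the base would consist of two such tails. The cover would be a cycle of rational curves without special points, which is impossible because $C_v$ is stable.
\end{proof}

\begin{proposition}\label{structure}
On coarse spaces, $q$ is the quotient by a finite group $A$. In particular
\[H^*(Z)=\Big(\bigotimes_vH^*(\Hb_v)\Big)^A,\]
and $q^*$ is injective on Chow rings.
\end{proposition}
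\begin{proof}
Add to the dual graph of a curve in $Z^\circ$ one leg for each non-special ramification point of each $C_v\to B_v$. This graph with $G$-action is locally constant on $Z^\circ$. Its identifications with the graph of $C$ form a torsor over $Z^\circ$ under a finite group. An identification determines the choices made in Construction \ref{constr}, and gluing recovers the curve together with the identification. Thus $\prod\mathcal H_v$ is a connected component of this torsor, hence a Galois cover of $Z^\circ$. Let $A$ be its group.

On a curve in the image of $q$, the glued nodes are exactly the rigid ones. By Lemma \ref{bridges} the contracted components have no moduli. So the proper map $q$ has finite fibres. Both coarse spaces are normal, and the claim follows.
\end{proof}

Two curves with topologically equivalent actions give covers in the same $\mathcal H_v$, because Teichm\"uller space is connected. The components $Z$ are therefore indexed by the topological types of actions whose nodes are all rigid. The components of $\M_{g,n}^G$ are the $Z^\circ$ for which $\Gamma$ has no edge. In that case $K_v=G$, and we call $(h,b)=(h_v,b_v)$ the \emph{type} of the component.

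\section{The tangent bundle and the age grading}

\subsection{Reduction to the vertices}
Let $T_v$ be the bundle on $\Hb_v$ of first order deformations of the stabilized covering curve with its special points. It carries an action of $K_v$. For a representation $U$ of $K_v$, put $T_v(U)=(U\otimes T_v)^{K_v}$.

\begin{proposition}\label{splitting}
For a representation $W$ of $G$, put $k_e=\dim(W\otimes\chi_e)^{G_e}$. There is an exact sequence
\[0\to\bigoplus_vT_v(W^{I_v})\to q^*T(W)\to\bigoplus_eL_e^{\oplus k_e}\to0.\]
\end{proposition}
\begin{proof}
The normal bundle of the gluing map of $\Gamma$ is the sum of the smoothing lines of all the edges. Hence $q^*f^*T$ is a $G$-equivariant extension of $\bigoplus_e\operatorname{Ind}_{G_e}^GL_e$ by $\bigoplus_v\operatorname{Ind}_{G_v}^GT_v$. Tensor with $W$, take invariants, and apply Frobenius reciprocity.
\end{proof}

\subsection{The Chern character at a vertex}
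We fix a vertex and write $K,\Hb,h,b$ without the index. With $\mathsf B_k$ the Bernoulli polynomials, set
\[\beta(\alpha,z)=\frac{\exp(\alpha z)}{\exp(z)-1}-\frac1z=\sum_{k\geq0}\frac{\mathsf B_{k+1}(\alpha)}{(k+1)!}z^k .\]

\begin{definition}\label{weights}
Let $r_i$ be the order of the stabilizer of the chosen point over the $i$-th distinguished point. Let $\tau_i$ be the generator acting on the tangent line by $\exp(2\pi\sqrt{-1}/r_i)$. The \emph{weights} $A_i(U)$ are the numbers $\alpha$, with multiplicity, such that the $\exp(2\pi\sqrt{-1}\alpha)$ are the eigenvalues of $\tau_i$ on $U$. They are normalized by
\[0\leq\alpha<1\ \text{ if the point is special},\qquad-\tfrac1{r_i}\leq\alpha<1-\tfrac1{r_i}\ \text{ otherwise}.\]
A non-special point has $r_i\geq2$, so every weight is at least $-\frac12$.
\end{definition}

\begin{notation}
The classes $\kappa_k$ and $\psi_i$ are pulled back from $\Mb_{h,b}$. Let $j\colon\Delta\to\Hb$ be the stack of covers with a $K$-orbit of branches at nodes. It is smooth, and generically of degree $2$ over the boundary divisor. On each of its components:
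\begin{itemize}
\item $r$ is the order of the stabilizer of a branch, and $A_\Delta(U)$ denotes the weights at this branch, normalized in $[0,1)$;
\item $\psi,\psi'$ are the cotangent classes of the base curve at the chosen branch and at the opposite one, so that $\nu=-(\psi+\psi')/r$ is the first Chern class of the normal bundle of $j$;
\item $\ell=2$ if the node lies on a bridge, and $\ell=1$ otherwise;
\item $w$ is the dimension of the invariants in $U$ of the stabilizer of the image of the node in the stabilized curve.
\end{itemize}
\end{notation}

\begin{theorem}\label{grr}
In $A^*(\Hb)$ we have
\begin{align*}
\ch T_v(U)={}&-\dim U\sum_{k\geq0}\frac{\mathsf B_{k+1}(-1)}{(k+1)!}\kappa_k+\sum_{i=1}^b\sum_{\alpha\in A_i(U)}\beta(\alpha,\psi_i)\\
&+\frac12\,j_*\bigg(\sum_{\alpha\in A_\Delta(U)}\frac{\beta(\alpha,\psi)-\beta(\alpha,-\psi')}{\nu}+w\,\frac{\exp(\ell\nu)-1}{\nu}\bigg).
\end{align*}
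The quotients by $\nu$ are taken in the ring of power series in $\psi,\psi'$.
\end{theorem}
\begin{proof}
Let $\pi\colon\mathcal C\to\Hb$ be the universal covering curve. Near a node it has equation $xy=s$, where $s$ is a local equation of a branch of the boundary. In particular $\mathcal C$ is smooth. Let $R\subset\mathcal C$ be the reduced preimage of the distinguished points and $P\subset R$ that of the special points. Put $\omega_{\log}=\omega_\pi(R)$.

\emph{Step 1: the boundary.} The logarithmic tangent bundle of the moduli of stable curves pulls back to $T^{\log}=R^1\pi_*(\omega_\pi(P)^{-1})$, since contracting the bridges does not change this sheaf. The corresponding $R^0$ vanishes. The cokernel of $T^{\log}\subset T_v$ is locally $\bigoplus t^{-1}\OO/\OO$, where $t$ runs over the smoothing parameters of the nodes of the stabilized curve. The identification is given by residues, so $K$ acts by permuting the summands. By Lemma \ref{bridges}, $t=s^\ell$ up to a unit.

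After tensoring with $U$ and taking invariants, each orbit of nodes contributes a sheaf filtered by the first $\ell$ powers of the normal bundle, each tensored with a bundle of rank $w$ with finite monodromy. By Riemann--Roch for $j$, the total Chern character of these contributions is
\[\frac12j_*\Big(w\sum_{a=1}^{\ell}\exp(a\nu)\frac{1-\exp(-\nu)}{\nu}\Big).\]
This is the last term of the formula.

\emph{Step 2: the fixed point formula.} Let $V=(U\otimes R\pi_*\omega_{\log}^{-1})^K$. Riemann--Roch for $[\mathcal C/K]\to\Hb$ \cite{To} reads
\[\ch V=\frac1{|K|}\sum_{\sigma\in K}\tr(\sigma|U)\sum_{F\subset\mathcal C^\sigma}\pi_*\frac{\ch^\sigma(\omega_{\log}^{-1}|_F)\,\td(T_F-\pi^*T_{\Hb})}{\ch^\sigma(\lambda_{-1}N_F^\vee)}.\]
Here $F$ runs over the components of the fixed locus, and $\ch^\sigma$ weights each eigenbundle by its eigenvalue.

The term $\sigma=1$ is given by Mumford's computation (\cite{Mu}, or the main theorem of \cite{Ch} with $r=1$, $s=-1$). The $\kappa$ classes of $(\mathcal C,R)$ are $|K|\kappa_k$, and its cotangent classes are $\psi_i/r_i$, $\psi/r$ and $\psi'/r$. So this term is $\dim U$ times
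\begin{equation}\label{identity}
\sum_k\frac{\mathsf B_{k+1}(-1)}{(k+1)!}\kappa_k-\sum_i\frac{\beta(0,\psi_i/r_i)}{r_i}-\frac12j_*\frac{\beta(0,\psi/r)-\beta(0,-\psi'/r)}{r\nu}.
\end{equation}

For $\sigma\neq1$, the fixed components are sections contained in $R$ and loci of nodes. On them $\ch^\sigma(\omega_{\log}^{-1})=1$, by the residue. For $\zeta=\exp(2\pi\sqrt{-1}/r)$ and $\alpha\in\frac1r\mathbb Z\cap[0,1)$, a geometric series gives
\begin{equation}\label{fourier}
\Phi_\alpha(z):=\frac1r\sum_{a=1}^{r-1}\frac{\zeta^{ar\alpha}}{1-\zeta^{-a}\exp(z/r)}=-\beta(\alpha,z)+\frac{\beta(0,z/r)}r.
\end{equation}
The sections over the $i$-th point contribute $\sum_\alpha\Phi_\alpha(\psi_i)$, with $r=r_i$ and all weights taken in $[0,1)$.

At a node, put $x=\zeta^{-a}\exp(\psi/r)$ and $y=\zeta^a\exp(\psi'/r)$, so that $xy=\exp(-\nu)$. The local term of the $a$-th power of the generator is
\[\frac{1-xy}{\nu(1-x)(1-y)}=\frac1\nu\Big(\frac1{1-x}-\frac1{1-y^{-1}}\Big).\]
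Hence the nodes contribute $\frac12j_*\sum_\alpha(\Phi_\alpha(\psi)-\Phi_\alpha(-\psi'))/\nu$. The terms $\beta(0,z/r)/r$ of \eqref{fourier} cancel against \eqref{identity}. It follows that $-\ch V$ is the formula of the statement without the term in $w$, and with all weights taken in $[0,1)$.

\emph{Step 3: the non-special points.} The quotient of $\omega_\pi(P)^{-1}$ by $\omega_{\log}^{-1}$ is the sum of the tangent lines along $R-P$. Thus $(U\otimes T^{\log})^K$ is obtained from $-V$ by subtracting one line bundle of class $-\psi_i/r_i$ for each weight $\alpha=1-1/r_i$ at a non-special point. Since
\[\beta(\alpha,z)-\exp((\alpha-1)z)=\beta(\alpha-1,z),\]
this replaces each such weight by $-1/r_i$, as in Definition \ref{weights}.
\end{proof}

\subsection{The age}
The degree zero part of Theorem \ref{grr} is a form of the Chevalley--Weil formula:
\begin{equation}\label{rank}
\rk T_v(U)=(3h_v-3+b_v)\dim U+\sum_{i}\sum_{\alpha\in A_i(U)}\alpha.
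\end{equation}
Since all weights are at least $-\frac12$, we obtain a bound which does not depend on the group:
\begin{equation}\label{bound}
\rk T_v(U)\geq\Big(3h_v-3+\frac{b_v}2\Big)\dim U.
\end{equation}

Let $Y$ be a twisted sector of an automorphism $\sigma$ of order $N$, and let $\chi(\sigma)=\exp(2\pi\sqrt{-1}/N)$. The age of $Y$ is
\[a(Y)=\sum_{k=1}^{N-1}\frac kN\rk T(\chi^{-k}).\]
Proposition \ref{splitting} and \eqref{rank} evaluate it for every sector of $\Mb_{g,n}$, including those contained in the boundary. For the hyperelliptic involution, for instance, $\rk T(\chi)=(2g-1)-(g+1)$ and the age is $(g-2)/2$.

\section{The second inertia stack and the excess intersection bundle}

\subsection{Definition of the product}
A double twisted sector is a component $Z$ of $X^G$, where $G$ is given with two generators $\sigma_1,\sigma_2$. Put $\sigma_3=(\sigma_1\sigma_2)^{-1}$. The finite maps $p_1,p_2,p_3\colon Z\to I(X)$ remember $\sigma_1$, $\sigma_2$ and $\sigma_1\sigma_2$. Let $D\to\PP^1$ be the connected $G$-cover with monodromies $\sigma_1,\sigma_2,\sigma_3$ at $0,1,\infty$. Following \cite{CR,FG}, the excess intersection bundle and the product are
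\[E=T\big(H^1(D,\OO_D)\big),\qquad u_1*u_2=\sum_Zp_{3*}\big(p_1^*u_1\cup p_2^*u_2\cup\ctop(E)\big).\]
The same formula defines the stringy Chow ring. The rank of $E$ is
\begin{equation}\label{ages}
\rk E=a(\sigma_1)+a(\sigma_2)+a(\sigma_3)-\codim(Z,X).
\end{equation}

\subsection{The case of $\Mb_{g,n}$}
For a vertex $v$, the connected curve $D_v=D/I_v$ has an action of $K_v$. Let $\gamma_v$ be its genus, and put
\[E_v=T_v\big(H^1(D_v,\OO)\big).\]
For an edge $e$, let $i(e)$ and $i'(e)$ be the distinguished points under its two branches, and put $k_e=\dim(H^1(D,\OO)\otimes\chi_e)^{G_e}$.

\begin{theorem}\label{trichotomy}
On every double twisted sector of $\Mb_{g,n}$,
\[q^*\ctop(E)=\prod_v\ctop(E_v)\prod_e\Big(-\frac{\psi_{i(e)}}{r_{i(e)}}-\frac{\psi_{i'(e)}}{r_{i'(e)}}\Big)^{k_e}\quad\text{in }A^*(\widetilde Z).\]
Here $\ctop(E_v)$ is the part of degree \eqref{rank} of $\exp\sum_{k\geq1}(-1)^{k-1}(k-1)!\ch_k(E_v)$, with $\ch(E_v)$ given by Theorem \ref{grr}. Moreover:
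\begin{enumerate}
\item (Spherical vertices.) If $\gamma_v=0$, then $\ctop(E_v)=1$.
\item (Euclidean vertices.) If $\gamma_v=1$, then $E_v=T_v(\chi)$ for a character $\chi$ of order $1,2,3,4$ or $6$. Its top Chern class vanishes if the sum of the weights of $\chi$ is positive.
\item (Hyperbolic vertices.) If $\gamma_v\geq2$, then $\ctop(E_v)=0$, unless $\gamma_v=2$ and $h_v\leq1$, or $h_v=0$ and $b_v\leq12$.
\end{enumerate}
\end{theorem}
\begin{proof}
We have $H^1(D,\OO)^{I_v}=H^1(D_v,\OO)$, so the product formula follows from Proposition \ref{splitting}. In (1) the bundle $E_v$ is zero. In (2), an automorphism of a genus $1$ curve acts on $H^1(\OO)$ by a root of unity of order $1,2,3,4$ or $6$. By \eqref{rank}, $\rk E_v-\dim\Hb_v$ is the sum of the weights.

For (3), the bound \eqref{bound} gives
\[\rk E_v-\dim\Hb_v\geq(\gamma_v-1)(3h_v-3)+\Big(\frac{\gamma_v}2-1\Big)b_v.\]
The right hand side is positive if $h_v\geq2$. It is positive if $h_v=1$ and $\gamma_v\geq3$, because then $b_v\geq1$. If $h_v=0$ and $\gamma_v\geq3$, it is positive unless $b_v\leq6(\gamma_v-1)/(\gamma_v-2)\leq12$.
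\end{proof}

Since $q^*$ is injective, the theorem determines $\ctop(E)$.

\begin{remark}
Consider the sector of $\Mb_{1,n}$ called $(C_4^{[n]},(i,i,-1))$ in \cite{P1}. The curve $D$ has genus $1$. The rational tail is a spherical vertex. The elliptic vertex is Euclidean, with $h_v=0$ and weights $\frac34,-\frac14,-\frac12$, so $E_v=0$. The edge has $k_e=1$. We recover the class $-\psi_\bullet$ found there.
\end{remark}

\subsection{The case of $\M_{g,n}$}

\begin{theorem}\label{zeroone}
Let $Z$ be a double twisted sector of $\M_{g,n}$ of type $(h,b)$. If $E\neq0$, then $\ctop(E)=0$ in $A^*(Z)$. If $E=0$, then either $D\cong\PP^1$, or $h=0$ and $b\leq6$. Consequently, in cohomology and in the stringy Chow ring,
\[u_1*u_2=\sum p_{3*}(p_1^*u_1\cup p_2^*u_2),\]
the sum being over the $Z$ with $a(\sigma_1)+a(\sigma_2)+a(\sigma_3)=\codim(Z,\M_{g,n})$.
\end{theorem}
\begin{proof}
Let $\gamma$ be the genus of $D$. If $\gamma=0$, then $E=0$. Assume $\gamma\geq1$. By Theorem \ref{grr}, $q^*\ctop(E)$ is the pull--back from $\M_{h,b}$ of a polynomial in the $\kappa$ and $\psi$ classes, of degree
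\[\rk E\geq\gamma\,(3h-3+b/2).\]
If $h\geq2$, this degree is at least $3h-3\geq h$. If $h=1$, it is positive, since $b\geq1$. In both cases $E\neq0$, and $\ctop(E)=0$ by Theorem \ref{star}. If $h=0$, the same theorem gives the vanishing whenever $\rk E>0$, and $\rk E=0$ forces $b\leq6$.
\end{proof}

\section{Push--forwards and products on $\M_{g,n}$}

In this section we work in cohomology.

\subsection{Push--forwards}

\begin{lemma}\label{push}
Let $Z$ be a component of $\M_{g,n}^G$ and let $\sigma\in G$. Let $p\colon Z\to Y$ be the map to the sector of $\sigma$, and let $(h',b')$ be the type of $Y$. If $p_*$ is non-zero on $H^k(Z)$, then
\[k+\dim Y-\max(h'-1,0)\leq2\dim Z.\]
In particular $\dim Y\leq3\dim Z$.
\end{lemma}
\begin{proof}
The image lies in degree $k+2(\dim Y-\dim Z)$. By Theorem \ref{harer}, this is at most $\dim Y+\max(h'-1,0)$. For the last claim, note that $\max(h'-1,0)\leq\frac13\dim Y$.
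\end{proof}

\subsection{Products of twisted classes}

\begin{theorem}\label{involutions}
Let $Z$ be a double twisted sector of $\M_{g,n}$ with $E=0$, where $\sigma_1,\sigma_2,\sigma_3$ have orders $N_1,N_2,N_3>1$. Suppose that $p_3$ maps $Z$ to a sector $Y$ with $\dim Y\geq22$, and that $p_{3*}$ is non-zero on $H^k(Z)$. Then one of the following holds.
\begin{enumerate}
\item $N_1=N_2=2$, and $G$ is dihedral of order $2N_3$.
\item $k=0$ and, up to exchanging $N_1$ and $N_2$, the triple $(N_1,N_2,N_3)$ is $(2,3,2)$, $(2,3,3)$ or $(2,4,2)$. The group is respectively $S_3$, $A_4$, or dihedral of order $8$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $(h,b)$ and $(h',b')$ be the types of $Z$ and $Y$. By Lemma \ref{push}, $\dim Z\geq8$. Theorem \ref{zeroone} then shows that $D\cong\PP^1$. So the $N_i$ are, in some order, $(2,2,N)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$, and $G$ is the rotation group of order $2N$, $12$, $24$ or $60$.

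Put $m=|G|/N_3$ and $\mu=(2g-2+n)/|G|$. By Riemann--Hurwitz, $\mu$ is the sum of $2h-2$ and of one term in $[\frac12,1]$ for each distinguished point. Hence $\dim Z\leq2\mu+1$. The same formula for $\langle\sigma_3\rangle$ gives $m\mu\leq2h'-2+b'$. By Lemma \ref{push},
\[m\mu\leq2h'-2+b'\leq2\dim Z+1\leq4\mu+3.\]
If $m\geq5$, then $\mu\leq3$ and $\dim Z\leq7$, a contradiction. So $m\leq4$. Apart from $N_1=N_2=2$, this leaves the three triples in (2). It remains to prove that $k=0$ for them.

In these cases $G$ is not cyclic, so $n=0$. The cover $C/\langle\sigma_3\rangle\to C/G$ has degree $m$, and its monodromy embeds $G$ in $S_m$. If $h'=0$, then $h=0$ and $b\leq2m-2\leq6$, against $\dim Z\geq8$. Thus $h'\geq1$, and Lemma \ref{push} becomes
\begin{equation}\label{top}
k+2h'-2+b'\leq6h-6+2b.
\end{equation}
The points of $C/\langle\sigma_3\rangle$ over the $i$-th distinguished point correspond to the cycles of $\tau_i\in S_m$. Such a point is a branch point of $C\to C/\langle\sigma_3\rangle$ exactly when its cycle has length less than $r_i$. Therefore
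\[2h'-2+b'=m(2h-2)+\sum_ic_i,\qquad c_i=m-\#\{\text{cycles of $\tau_i$ of length }r_i\}.\]
If $m=3$, all $c_i$ equal $2$, and the right hand side is $6h-6+2b$. If $m=4$, then $c_i=2$ when $\tau_i$ lies in the normal Klein subgroup $V\subset S_4$, and $c_i=3$ otherwise. The right hand side is then at least $6h-6+2b$ if $h\geq1$. If $h=0$, the images of the $\tau_i$ generate the non-trivial cyclic group $G/V$ and have product $1$. At least two of the $c_i$ are then equal to $3$, and the same bound holds. Now \eqref{top} gives $k=0$.
\end{proof}

Together with Theorem \ref{zeroone}, this proves part (2) of Theorem \ref{first}. The dihedral products do not all vanish.

\begin{proposition}\label{nonzero}
Let $g'=12$, or let $g'\geq16$ be even. Let $Y_1,Y_2,Y_3$ be the sectors of $\M_{2g'-1}$ of involutions with $4$, $4g'-8$ and $0$ fixed points. The component of $1_{Y_1}*1_{Y_2}$ in $H^*(Y_3)$ is not a polynomial in the $\kappa$ classes. In particular it is non-zero.
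\end{proposition}
\begin{proof}
The double sectors which contribute have $G=(\mathbb Z/2)^2$, so $E=0$. By Riemann--Hurwitz their type is $(1,2g'-2)$, with two branch points of monodromy $\sigma_1$ and $2g'-4$ of monodromy $\sigma_2$. Such covers exist. Let $\rho\colon Y_3\to\M_{g'}$ be the map taking the quotient curve. Each of these double sectors has dimension $2g'-2$, and $\rho\circ p_3$ maps it with finite fibres onto the bielliptic locus. So $\rho_*$ sends our class to a positive multiple of the bielliptic class. For these $g'$ the latter is not tautological in $H^*(\M_{g'})$, by \cite{vZ,AC}. On the other hand, the $\kappa$ classes on $Y_3$ are pull--backs of tautological classes under $\rho$.
\end{proof}

\subsection{Pointed curves}
For $n\geq1$ we can also handle the small sectors. If $u$ is a class on a sector, we write $\epsilon(u)\in\mathbb Q$ for its degree zero part.

\begin{theorem}\label{pointed}
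Let $n\geq1$ and $g\geq4$. Let $Y_1,Y_2$ be twisted sectors of $\M_{g,n}$, and $u_i\in H^*(Y_i)$. Then
\begin{equation}\label{closed}
u_1*u_2=\delta_{Y_2,\iota(Y_1)}\,f_*(u_1\cup\iota^*u_2)+\epsilon(u_1)\epsilon(u_2)\sum1_{(C,\sigma_1\sigma_2)}.
\end{equation}
The sum is over the isomorphism classes of triples $(C,\sigma_1,\sigma_2)$ such that $(C,\sigma_i)\in Y_i$, the point $(C,\sigma_1\sigma_2)$ is isolated in $I(\M_{g,n})$, and $a(\sigma_1\sigma_2)=a(\sigma_1)+a(\sigma_2)$.
\end{theorem}
\begin{proof}
The double sector with $\sigma_3=1$, if there is one, gives the first term. Let $Z$ be another one, with $E=0$. The group $G$ acts faithfully on the tangent line at a marking, so it is cyclic. A cyclic cover $\PP^1\to\PP^1$ has at most two branch points, so $D$ has genus $\gamma\geq1$. Hence $h=0$ by Theorem \ref{zeroone}. By \eqref{rank}, each character $\chi$ occurring in $H^1(D,\OO)$ has weights satisfying
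\[\sum_{i=1}^b(1+\alpha_i)=3.\]
Let the first distinguished point be the image of a marking. Then $\tau_1$ generates $G$. As $\chi$ is non-trivial, $\alpha_1>0$. All the terms of the sum are at least $\frac12$, so $b\leq4$.

Suppose $b=4$. The last three terms have sum less than $2$, so each is less than $1$. Thus these points are not special, $n=1$, and $\alpha_i=-1/r_i$ for $i=2,3,4$. This determines $\chi$, because $\tau_2,\tau_3,\tau_4$ generate $G$. For a cyclic cover of $\PP^1$ with three branch points, each character occurs at most once in $H^1(\OO)$. Hence $\gamma=1$. The orders of the $\sigma_i$ are then $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$ in some order, and $|G|\leq6$. But Riemann--Hurwitz gives
\[\frac{2g-1}{|G|}=-1+\sum_{i=2}^4\Big(1-\frac1{r_i}\Big)=1-\alpha_1<1,\]
so $g\leq3$, a contradiction.

Therefore $b=3$ and $\dim Z=0$. By Lemma \ref{push}, $Z$ contributes only if the sector of $\sigma_1\sigma_2$ has dimension $0$. In that case both stacks are $B\Aut(C)$, as $\Aut(C)$ is abelian, and $p_3$ is an isomorphism. By \eqref{ages}, the condition $E=0$ then says that the ages add.
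\end{proof}

\section{Orbifold tautological rings}

The orbifold tautological ring of \cite{P1} is obtained by adding the cohomology of the twisted sectors to the ordinary tautological ring. In higher genus one may wish to add only part of this cohomology. Proposition \ref{nonzero} shows that new classes then appear in the products. The following statement applies to every choice.

\begin{theorem}\label{duality}
Let $g=2$ and $n\geq20$, or $g\geq3$ and $n\geq21$. There is a non-zero class $\theta\in RH^*(\Mb_{g,n})$ which is orthogonal to $RH^*(\Mb_{g,n})$ and pulls back to zero on every twisted sector. Hence the orbifold Poincar\'e pairing is degenerate on every subring generated by $RH^*(\Mb_{g,n})$ and a set of twisted classes.
\end{theorem}

\begin{lemma}\label{genustwo}
An even class on $\Mb_{2,n}$ which is orthogonal to $RH^*(\Mb_{2,n})$ pulls back to zero on every twisted sector.
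\end{lemma}
\begin{proof}
Let $Y$ be a twisted sector, with general point $(C,\sigma)$ and graph $\Gamma$. The map $\widetilde Y\to\Mb_{2,n}$ factors through the gluing map from $\Mb_\Gamma$, the product of the moduli spaces of all the vertices. By Poincar\'e duality on $\Mb_\Gamma$, it is enough to show that its even cohomology is spanned by products of tautological classes.

If $\Gamma$ has a vertex of genus $2$, the rest of $C$ consists of rational trees carrying markings, and $\sigma$ fixes them pointwise. So $\sigma$ acts non-trivially on the genus $2$ component and fixes its special points, of which there are at most $6$.

If $\Gamma$ has two vertices of genus $1$, it is a tree. If $\sigma$ exchanges them, they carry neither markings nor rational tails, and each has one special point. Otherwise $\sigma$ fixes every leaf, hence all of $\Gamma$, and acts trivially on the rational components. It then acts non-trivially on one elliptic component, which has at most $4$ special points.

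In the remaining cases all vertices are rational, except for at most one of genus $1$. In every case at most one factor of $\Mb_\Gamma$ has odd cohomology, and each factor has tautological even cohomology, by Theorem \ref{lowgenus}. The K\"unneth formula concludes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{duality}]
For $g=2$, the class $\theta$ exists by Theorem \ref{lowgenus} and Lemma \ref{genustwo}. Let $g\geq3$. Choose a non-zero class $\theta_0\in RH^*(\Mb_{2,n-1})$ orthogonal to the tautological ring. Let $\pi\colon\Mb_{2,n}\to\Mb_{2,n-1}$ forget the last point. By the projection formula, $\pi^*\theta_0$ is also orthogonal to the tautological ring. Let
\[\eta\colon\Mb_{2,n}\times\Mb_{g-2,2}\to\Mb_{g,n}\]
be the gluing map at the last points; the free marking of the second factor becomes the marking $n$. Let $\xi\colon\Mb_{2,n}\to\Mb_{g,n}$ be its restriction to a general point of the second factor. Put $\theta=\xi_*\pi^*\theta_0$.

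This class is tautological, because the cohomology class of a point is. It is orthogonal to the tautological ring, because $\xi^*$ preserves tautological classes \cite[Appendix]{GP}. A general $2$-pointed curve of positive genus has no automorphisms, so $\xi$ induces isomorphisms on automorphism groups. The base change under $\xi$ of a twisted sector $Y$ is therefore a union of twisted sectors of $\Mb_{2,n}$. For $u\in H^*(Y)$, the class $\xi^*f_*u$ is pushed forward from this union. By Lemma \ref{genustwo} it is orthogonal to $\pi^*\theta_0$. Hence $f^*\theta=0$ on $Y$.

To see that $\theta\neq0$, choose $\phi\in H^*(\Mb_{2,n-1})$ with $\int\theta_0\phi\neq0$. By stability, a curve in the image of $\xi$ has exactly one node cutting off a subcurve of genus $g-2$ whose only marking is $n$. The self-intersection formula gives $\xi^*\eta_*(\pi^*\phi\otimes1)=-\psi_n\pi^*\phi$, and so
\[\int\theta\cup\eta_*(\pi^*\phi\otimes1)=-(n+1)\int\theta_0\phi\neq0.\]

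Finally, the untwisted component of a product of two twisted classes is a push--forward from twisted sectors. So the span of the tautological classes, the twisted classes and their push--forwards is a subring of $H^*_{CR}(\Mb_{g,n})$. It contains every subring of the statement, and $\theta$ is orthogonal to all of it.
\end{proof}

\end{document}
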